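# A short proof of the SLE₃/CLE₃ dichotomy for the near-critical random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Papon and Xia proved two theorems on the critical planar Ising model in a Gaussian field of strength $\delta^{7/8}$. The quenched law of the Dobrushin interface converges to a conformally covariant law that is absolutely continuous with respect to SLE₃. Every subsequential limit of the quenched law of the outermost loops is singular with respect to CLE₃. We give short proofs of both theorems. For the interface, a second moment computation shows that the field near the curve can be switched off. For the loops, size-biasing turns singularity into the detection of a shift in white noise, and one linear statistic detects it.

## 1. Introduction

### 1.1 Setting

Let $D\subset\mathbb C$ be a bounded simply connected domain with piecewise smooth boundary, and let $\lambda:\bar D\to(0,\infty)$ be continuous. For $x\in\delta\mathbb Z^2$, let $S_x$ be the square of side $\delta$ centred at $x$. Let $D_\delta\subset\delta\mathbb Z^2$, let $\hat D_\delta$ be the polygonal domain formed by its squares, and put $\lambda_\delta=\sum_{x\in D_\delta}\lambda(x)1_{S_x}$. Throughout, $\delta\to0$ along an arbitrary sequence, and $|A|$ denotes area.

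We assume the following, both of which hold under the hypotheses of [HPX, §2.1].

* **(A1)** The domains $\hat D_\delta$ are simply connected, uniformly bounded, and converge to $D$ in the Carathéodory sense.
* **(A2)** $|\{z\in\hat D_\delta:\operatorname{dist}(z,\partial\hat D_\delta)<t\}|\le Ct$ for all $t$ and $\delta$.

Since $\lambda$ is given only on $\bar D$, a convention is needed at sites outside $\bar D$. We allow any values such that

* **(A3)** $\bar\lambda:=\sup_\delta\|\lambda_\delta\|_\infty<\infty$ and $\int_{\mathbb C\setminus D}\lambda_\delta^2\to0$.

This holds for the extension by zero, and for every bounded extension if $|\hat D_\delta\setminus D|\to0$. The limit in (A3) says that $\delta^2\sum_x\lambda(x)^2\to\int_D\lambda^2$, which is also used in the proof of [HPX, Proposition 3.1].

Let $\mu_\delta$ be the critical Ising measure on $D_\delta$. We study an observable $X_\delta$ in two cases.

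* **Interface.** The boundary condition is Dobrushin. Its marked points are close approximations of $a,b\in\partial D$ in the sense of [Ka], as in [HPX, §2.1]. Here $X_\delta=\gamma_\delta$ is the leftmost interface, with $+$ on its left. Curves carry the uniform metric modulo reparametrisation.
* **Loops.** The boundary condition is $+$, the domain $D$ is Jordan, and $\partial\hat D_\delta\to\partial D$ uniformly as curves. Here $X_\delta$ is the collection of outermost leftmost loops, with the matching metric of [BH]. This includes the case of [HPX], where $D_\delta=[-1,1]^2\cap\delta\mathbb Z^2$ and $\lambda\equiv1$.

Both state spaces are Polish.

Let $W$ be white noise on $\mathbb C$, with law $\mathbb P$. The variables $h_x=\delta^{-1}W(1_{S_x})$ are independent standard Gaussians. Let $\nu_\delta$ be the law of $X_\delta$ under the probability measure proportional to
$$\exp\Big(\delta^{7/8}\sum_{x\in D_\delta}\lambda(x)h_x\sigma_x\Big)\,\mu_\delta(d\sigma).$$

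Put $W_\delta=\delta^{-1}\sum_{x\in D_\delta}h_x1_{S_x}$. For $f\in L^2(D)$, the Gaussian variable $W_\delta(f)$ has variance at most $\|f\|_2^2$ and tends to $W(f)$ in $L^2(\mathbb P)$. Hence $W_\delta\to W$ in probability in $H^{-s}(D)$ for every $s>1$.

### 1.2 The theorems

**Theorem 1.** *In the interface case, $\nu_\delta$ converges weakly, in $\mathbb P$-probability, to a random probability measure $\nu^{(D,a,b)}_{W,\lambda}$. In particular, $(W_\delta,\nu_\delta)$ converges in law to $(W,\nu^{(D,a,b)}_{W,\lambda})$. Almost surely, the limit and the law of SLE₃ in $(D,a,b)$ are mutually absolutely continuous.*

*If $\phi$ maps $D$ conformally onto another such domain $\tilde D$, then almost surely*
$$\phi_*\nu^{(D,a,b)}_{W,\lambda}=\nu^{(\tilde D,\phi(a),\phi(b))}_{\tilde W,\tilde\lambda},\qquad \tilde\lambda\circ\phi=|\phi'|^{-7/8}\lambda,$$
*where $\tilde W(f)=W(|\phi'|\,f\circ\phi)$ is white noise on $\tilde D$.*

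**Theorem 2.** *In the loop case, the laws of $(W_\delta,\nu_\delta)$ are tight. For every subsequential limit $(W,\nu)$, the measure $\nu$ is almost surely singular with respect to the law of CLE₃ in $D$.*

### 1.3 Previous work and what is new

These statements contain the two main theorems of Huang, Papon and Xia [HPX, Theorems 1.1 and 1.2]. To my knowledge, theirs are the only previous proofs. Earlier, Caravenna, Sun and Zygouras [CSZ] constructed the limiting partition function. Bowditch and Sun [BS] constructed the limiting magnetisation field and proved that its law is singular with respect to the critical one. Papon [P] treated the interface in a deterministic field, and Feng [F] has since treated the thermal perturbation.

The contribution of this paper is the proofs.

* **Interface.** The proof in [HPX] bounds moments of the lattice Radon–Nikodym derivative. It uses multi-point two-arm estimates, exponential moments of the length of the curve, and a Lindeberg principle in random domains. We replace these by one second moment estimate under the unconditioned measure.
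* **Loops.** The proof in [HPX] records which of many small annuli contain an outermost loop and turns on the field box by box. It then needs correlation bounds conditional on non-monotone events, which rest on pivotality, BK-type and mixing estimates. We replace all of this by a Gaussian shift and Chebyshev's inequality.

We use no result of [HPX], and no quoted result concerns a disordered model. The method also gives mutual absolute continuity for non-constant $\lambda$, and Theorem 2 for general $D$ and $\lambda$. We do not reprove the quantitative lattice estimates of [HPX, §§7–8], which are not part of the two theorems.

Several ideas are borrowed. Bounds like Lemma 3(a) and (b) appear in [CSZ, §8]. Lemma 4 is Talagrand's convexity argument, used for polymers in [CH] and for this model in [BS]. Reading size-biasing as a random shift of the noise is known as planting, and underlies Shamov's approach to multiplicative chaos [Sh]. Cahen, Garban and Sepúlveda [CGS] study the critical magnetisation given the loops using the one-point function and the GHS inequality, as we do in Section 5.

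## 2. Standard inputs

Constants $c,C>0$ may change from line to line. They depend only on the data in Section 1.1. Besides the Markov property and monotonicity in boundary conditions, we use four facts about the critical model without field.

**(I1) Spin correlations** ([CHI, Theorem 1.2]; see §2.6 there and [CHI2] for Carathéodory convergence). Suppose that uniformly bounded, simply connected lattice domains $\Omega_\delta$ converge to $\Omega$ in the Carathéodory sense. Then, for distinct $z_1,\dots,z_k\in\Omega$,
$$\delta^{-k/8}\langle\sigma_{z_1}\cdots\sigma_{z_k}\rangle^+_{\Omega_\delta}\to f_\Omega(z_1,\dots,z_k).$$
For conformal $\phi$,
$$f_\Omega(z_1,\dots,z_k)=f_{\phi(\Omega)}(\phi(z_1),\dots,\phi(z_k))\prod_j|\phi'(z_j)|^{1/8}.$$
The one-point function is a positive constant times the conformal radius to the power $-1/8$. Thus $f_\Omega(z)\asymp\operatorname{dist}(z,\partial\Omega)^{-1/8}$ by Koebe's theorem. Taking $\Omega$ to be a square also gives $\langle\sigma_0\rangle^+_{[-n,n]^2}\le Cn^{-1/8}$ on $\mathbb Z^2$.

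**(I2) Covariances.** In any finite subset of $\delta\mathbb Z^2$ with constant boundary condition,
$$0\le\operatorname{Cov}(\sigma_x,\sigma_y)\le C(1+|x-y|/\delta)^{-1/4}.$$
Indeed, the boundary acts as a field of constant sign, so the GHS inequality [GHS] bounds the covariance by the free two-point function. Griffiths' inequality gives the lower bound, and it bounds the free two-point function by the full-plane one. The latter has the stated decay [MW].

**(I3) The interface.** Under $\mu_\delta$, the curve $\gamma_\delta$ converges in law to an SLE₃ curve $\gamma$ [CDHKS, Ka]. This curve is simple and meets $\partial D$ only at its endpoints [RS]. By [Be, Proposition 4] and Koebe's distortion theorem, for $z\in D$ and $r>0$,
$$\mathbf P(\operatorname{dist}(z,\gamma)\le r)\le C\big(r/\operatorname{dist}(z,\partial D)\big)^{5/8}.\tag{1}$$

**(I4) The loops.** Under $\mu_\delta$, the outermost loops converge in law to CLE₃ [BH, Theorem 1 and §§5–6]. The loops of CLE₃ are simple and disjoint, and each fixed point is almost surely surrounded by one [SW]. The carpet, meaning the set of points of $\bar D$ surrounded by no loop, almost surely has Hausdorff dimension $187/96$ [SSW, NW].

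The carpet dimension is only a shortcut, and the appendix shows how to do without it.

We also use basic Wiener chaos. For $u\in L^2(\mathbb C)$ put $\mathcal E(u)=\exp(W(u)-\frac12\|u\|_2^2)$. Let $I_k$ be the $k$-fold Wiener integral. Different orders are orthogonal, and $\mathbb E I_k(\psi)^2=k!\|\psi\|_2^2$ for symmetric $\psi$. Moreover,
$$\mathbb E\,\mathcal E(u)=1,\qquad \mathbb E[\mathcal E(u)\mathcal E(v)]=e^{\int uv},\qquad \mathcal E(u)=\sum_{k\ge0}\frac{I_k(u^{\otimes k})}{k!}.\tag{2}$$

Set
$$\Phi_\delta=\delta^{-1/8}\sum_{x\in D_\delta}\sigma_x1_{S_x},\qquad u_\delta=\lambda_\delta\Phi_\delta .$$
Then $W(u_\delta)=\delta^{7/8}\sum_x\lambda(x)h_x\sigma_x$, and $\|u_\delta\|_2$ does not depend on $\sigma$. Therefore
$$\nu_\delta(F)=\frac{\mu_\delta[F(X_\delta)\,\mathcal E(u_\delta)]}{Z_\delta},\qquad Z_\delta=\mu_\delta[\mathcal E(u_\delta)].\tag{3}$$

## 3. Three lemmas

Let $\langle\cdot\rangle$ denote $\mu_\delta$ conditioned on the spins at some set of sites, possibly empty. Call these sites, and all sites outside $D_\delta$, *pinned*. A prime denotes an independent copy.

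### 3.1 Moments of the overlap

**Lemma 3.** *Let $d$ be a positive Borel function on a Borel set $A\subset\mathbb C$, and let $g\in L^2(A)$ satisfy $|g|\le\bar\lambda$. For distinct $z_1,\dots,z_k\in A$ put*
$$\rho_j=\min\Big(d(z_j),\ \min_{i\ne j}|z_i-z_j|\Big),\qquad J=\int_Ag^2d^{-1/4}+\Big(\int_Ag^2\Big)^{7/8}.$$

*(a) Suppose that no open disc $B(z,d(z))$, $z\in A$, contains a pinned site. Then $|\langle\Phi_\delta(z_1)\cdots\Phi_\delta(z_k)\rangle|\le C^k\prod_j\rho_j^{-1/8}$.*

*(b) $\int_{A^k}\prod_jg(z_j)^2\rho_j^{-1/4}\,dz\le(Ck^{1/4}J)^k$.*

*(c) Under the hypothesis of (a), the overlap $R=\int_Ag^2\Phi_\delta\Phi_\delta'$ satisfies $\|R\|_p\le Cp^{1/4}J$ for all $p\ge1$.*

*Proof.* (a) If $\rho_j\le100\delta$, use $|\Phi_\delta(z_j)|\le\delta^{-1/8}\le C\rho_j^{-1/8}$. For each other $j$, take the lattice box of radius $\lfloor\rho_j/(10\delta)\rfloor\delta$ around the site of $z_j$. This box and its boundary lie in $B(z_j,\rho_j/2)$. These discs are disjoint, and the $j$-th contains neither a pinned site nor the site of another $z_i$.

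Given the spins outside the boxes, the central spins are independent. By monotonicity and (I1), the $j$-th has mean at most $C(\delta/\rho_j)^{1/8}$ in absolute value.

(b) Let $m(dz)=g(z)^2dz$ and $M=m(A)$. We may assume $M>0$. Put
$$\alpha_j=\min_{i<j}|z_i-z_j|,\qquad \beta_j=\min_{i>j}|z_i-z_j|,$$
with $\min\emptyset=\infty$, and define
$$w(z,t)=d(z)^{-1/4}+M^{-1/8}+M^{1/8}t^{-1/2}.$$
Whichever of $d(z_j),\alpha_j,\beta_j$ equals $\rho_j$, we have $\rho_j^{-1/2}\le w(z_j,\alpha_j)\,w(z_j,\beta_j)$. Reversing the order of the variables exchanges the $\alpha$'s and the $\beta$'s. So by Cauchy–Schwarz the integral is at most
$$\int\prod_jw(z_j,\alpha_j)\,dm^{\otimes k}.$$

For a set $P$ of at most $k$ points and any $t>0$,
$$\int\operatorname{dist}(z,P)^{-1/2}\,m(dz)\le Mt^{-1/2}+Ckt^{3/2}.$$
At $t=(M/k)^{1/2}$ this is at most $Ck^{1/4}M^{3/4}$. Hence $\int w(z_j,\alpha_j)\,m(dz_j)\le Ck^{1/4}J$, uniformly in $z_1,\dots,z_{j-1}$. Now integrate out $z_k,z_{k-1},\dots,z_1$ in this order.

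(c) For even $k$, parts (a) and (b) give
$$\|R\|_k^k=\int_{A^k}\langle\Phi_\delta(z_1)\cdots\Phi_\delta(z_k)\rangle^2\prod_jg(z_j)^2\,dz\le(Ck^{1/4}J)^k.$$
Other values of $p$ follow by monotonicity of the norms. ∎

Expanding the exponential shows that if $\|\xi\|_p\le\theta p^{1/4}$ for all $p\ge1$, then
$$\|e^{|\xi|}-1\|_2\le\omega(\theta):=\sum_{k\ge1}\frac{\theta^k(2k)^{k/4}}{k!}.\tag{4}$$
The function $\omega$ is finite and increasing, and $\omega(\theta)\to0$ as $\theta\to0$.

For the unconditioned measure $\mu_\delta$ we take $A\subset\hat D_\delta$, $g=\lambda_\delta$ and $d=\operatorname{dist}(\cdot,\partial\hat D_\delta)$. By (A2), $\int_{\hat D_\delta}d^{-1/2}\le C$. Cauchy–Schwarz then gives
$$J\le C\Big(\int_A\lambda_\delta^2\Big)^{1/2}\le C.\tag{5}$$

### 3.2 The partition function is not small

Write $\log^-x=\max(0,-\log x)$.

**Lemma 4.** *Under the hypothesis of Lemma 3(a), let $Z=\langle\mathcal E(1_Ag\Phi_\delta)\rangle$. Then $\mathbb E\log^-Z$ is bounded by a finite increasing function of $J$.*

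*Proof.* The function $1_Ag\Phi_\delta$ has finitely many possible values in $L^2$. Thus $Z$ is a function of the standard Gaussian vector $\xi$ obtained by restricting $W$ to their span, and $\log Z$ is convex in $\xi$. By (2), Lemma 3(c) and (4),
$$\mathbb E[Z^2+|\nabla Z|^2]=\langle(1+R)e^R\rangle\le\langle e^{2R}\rangle\le q:=(1+\omega(CJ))^2.$$
Since $\mathbb EZ=1$, the Paley–Zygmund and Markov inequalities show that
$$G=\{Z\ge\tfrac12,\ |\nabla Z|\le4q\}$$
has probability at least $\frac1{4q}-\frac1{16q}\ge\frac1{8q}$.

On $G$ we have $|\nabla\log Z|\le8q$. Convexity therefore gives, everywhere,
$$\log Z(\xi)\ge-\log2-8q\operatorname{dist}(\xi,G).$$
The distance is 1-Lipschitz, so its variance is at most 1 by the Gaussian Poincaré inequality. It vanishes on $G$, so its mean is at most $\mathbb P(G)^{-1/2}$. Hence $\mathbb E\log^-Z\le\log2+(8q)^{3/2}$. ∎

### 3.3 Conditioning on the curve or the loops

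By Skorokhod's theorem, realise the critical observables $X_\delta$ and their limit $X$ on one probability space, independent of $W$, so that $X_\delta\to X$ almost surely. Let $\mathcal G$ be the $\sigma$-field they generate. Given $\mathcal G$, sample the spins at mesh $\delta$ from $\mu_\delta(\cdot\mid X_\delta)$. Write $\mathbf P,\mathbf E$ for this space. The symbols $\mathbb P,\mathbb E$ still refer to the disorder.

Conditioning on $X_\delta$ amounts to pinning spins. For the interface, these are the spins inspected while tracing it, all within $2\delta$ of the curve. For the loops, they are the $+$ cluster of the boundary and its neighbours. In both cases the pinned set is connected, allowing diagonal steps, so the unpinned sites form simply connected components. These carry independent Ising models. The boundary condition is $+$ to the left of the interface, and $-$ to its right or inside a loop.

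Let $U=D\setminus\gamma$ in the interface case. In the loop case, let $U$ be the union of the interiors of the CLE₃ loops. Give each component $\Omega$ of $U$ the corresponding sign $s_\Omega$. For distinct $z_1,\dots,z_k\in U$ define
$$\psi_{\delta,k}(z)=\mathbf E\Big[\prod_ju_\delta(z_j)\,\Big|\,\mathcal G\Big],\qquad \psi_k(z)=\prod_j\lambda(z_j)\prod_\Omega s_\Omega^{\#\{j:z_j\in\Omega\}}f_\Omega\big((z_j)_{z_j\in\Omega}\big).$$
Empty correlations equal 1.

**Lemma 5.** *Almost surely, each compact subset of $U$ contains no pinned site for all small $\delta$, and $\psi_{\delta,k}\to\psi_k$ pointwise for every $k$.*

*Proof.* Fix a component $\Omega$ of $U$. The curve or loop that bounds it is a uniform limit of discrete ones. Together with (A1), this shows that each compact subset of $\Omega$ is eventually free of pinned sites and lies on the corresponding side of the discrete curve or loop. It also shows that each point of $\partial\Omega$ is a limit of pinned sites.

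Consequently, the unpinned component containing a fixed point of $\Omega$ converges to $\Omega$ in the Carathéodory sense, and eventually has boundary condition $s_\Omega$. Distinct components of $U$ eventually give distinct discrete components. Apply (I1) in each of them. ∎

## 4. The interface: proof of Theorem 1

For small $r>0$, let $\mathcal B_r$ be the family of closed squares of the grid $r\mathbb Z^2$ that lie in $D$ at distance at least $r$ from $\partial D$. Let $K_r$ be their union, so that $|D\setminus K_r|\le Cr$. Let $N_r$ be the number of these squares that meet $\gamma$, and let $V_r$ be the union of the others.

The set $V_r$ is a $\mathcal G$-measurable compact subset of $U$, and $1_{V_r}\to1_U$ pointwise as $r\to0$. Since $\int_D\operatorname{dist}(z,\partial D)^{-5/8}dz<\infty$, estimate (1) gives
$$\mathbf EN_r\le Cr^{-11/8},\qquad \mathbf E\int_U\operatorname{dist}(z,\partial U)^{-1/4}dz<\infty.\tag{6}$$

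### Step 1: convergence when the field is kept away from the curve

Fix a realisation of the curves for which Lemma 5 holds and the integral in (6) is finite. For $V\subset U$ put
$$Y_{\delta,V}=\mathbf E[\mathcal E(1_Vu_\delta)\mid\mathcal G]=\sum_{k\ge0}\frac{I_k(1_{V^k}\psi_{\delta,k})}{k!},\qquad Y_V=\sum_{k\ge0}\frac{I_k(1_{V^k}\psi_k)}{k!},$$
and let $Y=Y_U$.

Take $A=U$, $g=\bar\lambda$ and $d=\frac12\operatorname{dist}(\cdot,\partial U)$ in Lemma 3. The resulting value $J_\gamma$ of $J$ is finite.

Let $V\subset U$ be compact. The discs $B(z,d(z))$, $z\in V$, lie in a compact subset of $U$, so for small $\delta$ they contain no pinned site. Lemma 3(a) and (b) then give, simultaneously for all $k$,
$$1_{V^k}|\psi_{\delta,k}|\le H_k:=(C\bar\lambda)^k\prod_j\rho_j^{-1/8},\qquad \sum_k\frac{\|H_k\|_{L^2(U^k)}^2}{k!}\le\sum_k\frac{(Ck^{1/4}J_\gamma)^k}{k!}<\infty.$$
By Lemma 5, also $|\psi_k|\le H_k$ on $U^k$. Thus the series defining $Y$ converges in $L^2(\mathbb P)$, and dominated convergence gives
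$$Y_{\delta,V_r}\xrightarrow[\delta\to0]{}Y_{V_r}\xrightarrow[r\to0]{}Y\qquad\text{in }L^2(\mathbb P).\tag{7}$$

In particular, all these variables are nonnegative and have mean 1. For small $\delta$, Lemma 4 bounds $\mathbb E\log^-Y_{\delta,V_r}$ in terms of $J_\gamma$ alone. Applying Fatou's lemma twice gives $\mathbb E\log^-Y<\infty$, so $Y>0$ almost surely.

Take a jointly measurable version $Y(\gamma,W)$ and define
$$\nu^{(D,a,b)}_{W,\lambda}(d\gamma)=\frac{Y(\gamma,W)}{\mathbf EY}\;\mathrm{SLE}_3(d\gamma).\tag{8}$$
By Fubini's theorem, for almost every $W$ this is a probability measure equivalent to SLE₃. The variable $Y$ factorises over the two sides of $\gamma$, so (8) is the density of [HPX, Proposition 3.2].

### Step 2: the field near the curve can be switched off

We claim that, for any measurable $F$ with $|F|\le1$,
$$\lim_{r\to0}\ \limsup_{\delta\to0}\ \mathbb E\,\Big|\mathbf E\big[F(\gamma_\delta)\big(\mathcal E(u_\delta)-\mathcal E(1_{V_r}u_\delta)\big)\big]\Big|=0.\tag{9}$$

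Both exponentials have $\mathbb P$-mean 1. So by (6), replacing $F(\gamma_\delta)$ with
$$\chi=F(\gamma_\delta)1_{\{N_r\le r^{-3/2}\}}$$
costs at most $2\mathbf P(N_r>r^{-3/2})\le Cr^{1/8}$.

Take two independent copies of the space of Section 3.3. Put $R_A=\int_Au_\delta u_\delta'$ and $R=R_{\mathbb C}$. By (2),
$$\mathbb E\Big(\mathbf E\big[\chi\big(\mathcal E(u_\delta)-\mathcal E(1_{V_r}u_\delta)\big)\big]\Big)^2=\mathbf E^{\otimes2}\Big[\chi\chi'\big(e^R-e^{R_{V_r}}-e^{R_{V_r'}}+e^{R_{V_r\cap V_r'}}\big)\Big].\tag{10}$$

When $\chi\chi'\ne0$, each of $V_r$, $V_r'$ and $V_r\cap V_r'$ is, up to a null set, $K_r$ with at most $2r^{-3/2}$ squares removed. Each of the last three exponents therefore differs from $R$ by at most
$$\Delta=|R_{\mathbb C\setminus K_r}|+2r^{-3/2}\max_{B\in\mathcal B_r}|R_B|.$$
Hence (10) is at most $3\|e^R\|_2\,\|e^\Delta-1\|_2$.

The variables $R$ and $\Delta$ involve only deterministic sets, so Lemma 3(c) applies with the unconditioned measure $\mu_\delta$. By (4) and (5), $\|e^R\|_2\le C$. For $\delta$ small in terms of $r$, and all $p\ge1$,
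$$\|R_{\mathbb C\setminus K_r}\|_p\le Cp^{1/4}r^{1/2},\qquad \|R_B\|_p\le Cp^{1/4}r^{7/4}\quad(B\in\mathcal B_r).$$
The first bound follows from (5) and (A3). The second holds because $\operatorname{dist}(\cdot,\partial\hat D_\delta)\ge r/2$ on $B$, so that $J\le Cr^{7/4}$.

There are at most $Cr^{-2}$ squares. Bounding the maximum of $|R_B|^p$ by the sum gives, for $p\ge16$,
$$\|\Delta\|_p\le Cp^{1/4}\big(r^{1/2}+r^{-3/2}\,r^{-2/p}\,r^{7/4}\big)\le Cp^{1/4}r^{1/8}.$$
By monotonicity of the norms, the final bound holds for all $p\ge1$ with a larger $C$. By (4), the quantity (10) is at most $C\omega(Cr^{1/8})$. This proves (9).

### Step 3: conclusion

Let $F$ be continuous with $|F|\le1$. Conditioning on $\mathcal G$ gives
$$\mathbf E[F(\gamma_\delta)\mathcal E(1_{V_r}u_\delta)]=\mathbf E[F(\gamma_\delta)Y_{\delta,V_r}].$$
The quantity $\mathbb E|F(\gamma_\delta)Y_{\delta,V_r}-F(\gamma)Y|$ is at most 2. By (7), it tends to 0 $\mathbf P$-almost surely as $\delta\to0$ and then $r\to0$. Bounded convergence and (9) now give
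$$\mu_\delta[F(\gamma_\delta)\mathcal E(u_\delta)]\longrightarrow\mathbf E[F(\gamma)Y]\qquad\text{in }L^1(\mathbb P).$$

Divide by the same statement for $F=1$. By (3) and (8), $\nu_\delta(F)\to\nu^{(D,a,b)}_{W,\lambda}(F)$ in probability. Countably many such $F$ determine weak convergence, so the convergence in Theorem 1 follows.

For conformal covariance, consider the unitary map $Tf=|\phi'|\,f\circ\phi$ from $L^2(\tilde D)$ to $L^2(D)$. Let $\tilde\psi_k$ be the kernels built from $\phi(\gamma)$ and $\tilde\lambda$. By (I1),
$$T^{\otimes k}\tilde\psi_k(z)=\psi_k(z)\prod_j|\phi'(z_j)|^{1-\frac78-\frac18}=\psi_k(z).$$
Since $\tilde W=W\circ T$, the series for $\tilde Y(\phi(\gamma),\tilde W)$ and $Y(\gamma,W)$ agree term by term. In particular, (8) makes sense in $\tilde D$ even if $\tilde\lambda$ degenerates at a corner. Conformal invariance of SLE₃ completes the proof. ∎

*Other topologies.* In [HPX] the curve is also described by its conformal image in the half-plane, its capacity parametrisation, and its driving function. At criticality these converge jointly with the curve [KS, Ka]. The proof above is unchanged if $X_\delta$ records all of them and $F$ depends on all of them. So Theorem 1 holds in each of these topologies.

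## 5. The loops: proof of Theorem 2

### Step 1: size-biasing and tightness

Let $\mathsf A_\delta$ be the law of $(W_\delta,X_\delta)$ when we first sample the noise and then sample the loops from $\nu_\delta$. Let $\mathsf Q_\delta$ be the same law weighted by $Z_\delta$.

Put $v_x=\delta^{7/8}\lambda(x)\sigma_x$. By (3), the weighted density of $(h,\sigma)$ is proportional to
$$e^{-|h|^2/2}\,e^{h\cdot v-|v|^2/2}\,\mu_\delta(\sigma)=e^{-|h-v|^2/2}\,\mu_\delta(\sigma).$$
Thus the spins are critical, and $h-v$ is an independent standard Gaussian vector. In other words,
$$\mathsf Q_\delta\ \text{ is the law of }\ (W_\delta+u_\delta,\ X_\delta)\ \text{ under }\ \mathbb P\otimes\mathbf P.\tag{11}$$

By Lemma 4 and (5), $\mathbb E\log^-Z_\delta\le C$. Hence, for every event $E$ and every $t\ge2$,
$$\mathsf A_\delta(E)\le\mathbb P(Z_\delta<1/t)+t\,\mathsf Q_\delta(E)\le\frac C{\log t}+t\,\mathsf Q_\delta(E).\tag{12}$$

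Under $\mathsf Q_\delta$ the loops have their critical laws, which are tight by (I4). By (12), the mean measures $\mathbb E\nu_\delta$ are tight.

Choose compact sets $\mathcal C_n$ with $\sup_\delta\mathbb E\nu_\delta(\mathcal C_n^c)\le4^{-n}$. With probability at least $1-2^{-N}$, we have $\nu_\delta(\mathcal C_n^c)\le2^{-n}$ for all $n>N$. These conditions define a compact set of measures by Prokhorov's theorem. Since $W_\delta$ converges, the laws of $(W_\delta,\nu_\delta)$ are tight.

### Step 2: the mean shift is not square integrable

Given the loops, the shift $u_\delta$ in (11) has mean $\psi_{\delta,1}$ on $U$. This converges to $\psi_1$, and by (I1),
$$\psi_1(z)\le-c\operatorname{dist}(z,\partial U)^{-1/8}.$$

**Lemma 6.** *Almost surely, $\int_U\operatorname{dist}(z,\partial U)^{-1/4}dz=\infty$. Hence $\psi_1\notin L^2(U)$.*

*Proof.* If the integral is finite, then $|\{z\in U:\operatorname{dist}(z,\partial U)\le r\}|=O(r^{1/4})$. The carpet $\bar D\setminus U$ has zero area and $\partial D$ is piecewise smooth, so the whole $r$-neighbourhood of the carpet has area $O(r^{1/4})$. The carpet then has dimension at most $7/4<187/96$, contrary to (I4). ∎

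The fluctuations of the shift, on the other hand, are bounded. By (I2) and Cauchy–Schwarz, for $f\in L^2(D)$,
$$\operatorname{Var}\Big(\int fu_\delta\,\Big|\,\mathcal G\Big)\le C\iint_{D^2}\frac{|f(z)||f(z')|}{|z-z'|^{1/4}}\,dz\,dz'\le C\|f\|_2^2.\tag{13}$$

### Step 3: the test

Fix a sequence $f_i\in C_c^\infty(D)$ with $\|f_i\|_2=1$ such that
$$\|m\|_{L^2(O)}=\sup\Big\{\int mf_i:\ \operatorname{supp}f_i\subset O\Big\}$$
for every nonempty open $O\subset D$ and every continuous function $m$ on $O$. For example, take the normalised rational linear combinations of rational translates and dilates of one bump function.

Fix $t\ge2$. By Lemma 6, for almost every CLE₃ configuration $X$ there is a first index $i=i(X)$ such that
$$\operatorname{supp}f_i\subset U,\qquad \int\psi_1f_i>2t.$$
By inner regularity, there are finitely many compact sets $\mathcal K_i\subset\{X:i(X)=i\}$ whose total CLE₃ mass is at least $1-t^{-2}$. They are disjoint, so they have disjoint closed neighbourhoods $\mathcal O_i$. Define a closed set of pairs (noise, loops) by
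$$\mathcal T_t=\bigcup_i\{(w,\Gamma):\ \Gamma\in\mathcal O_i,\ w(f_i)\ge t\}.$$

Each $W(f_i)$ is a standard Gaussian. So, when the noise and the loops are independent,
$$(\mathbb P\otimes\mathrm{CLE}_3)(\mathcal T_t)\le t^{-2}.\tag{14}$$

Now consider $\mathsf Q_\delta$, using (11). On the event $\{X\in\mathcal K_i\}$, the following hold almost surely for all small $\delta$.

* We have $X_\delta\in\mathcal O_i$.
* Given $\mathcal G$, the variable $W_\delta(f_i)+\int f_iu_\delta$ has mean $\int f_i\psi_{\delta,1}>2t$. This follows from Lemma 5 and bounded convergence, the bound being Lemma 3(a) with $k=1$.
* Its conditional variance is at most $C$, by (13). The constant does not depend on $i$ or $t$.

Chebyshev's inequality and Fatou's lemma give
$$\limsup_{\delta\to0}\mathsf Q_\delta(\mathcal T_t^c)\le Ct^{-2}.$$
By (12),
$$\limsup_{\delta\to0}\mathsf A_\delta(\mathcal T_t^c)\le C/\log t.\tag{15}$$

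Let $(W,\nu)$ be a subsequential limit of $(W_\delta,\nu_\delta)$. We do not assume that $\nu$ is a function of $W$. Along the subsequence, $\mathsf A_\delta$ converges weakly to the law $\mathsf A$ of $(W,\Gamma)$, where $\Gamma$ is sampled from $\nu$. Since $\mathcal T_t^c$ is open, (15) gives $\mathsf A(\mathcal T_t^c)\le C/\log t$.

Write $\mathcal T_t(W)=\{\Gamma:(W,\Gamma)\in\mathcal T_t\}$. Together with (14), we obtain
$$\mathbb E\,d_{\mathrm{TV}}(\nu,\mathrm{CLE}_3)\ge\mathbb E\big[\nu(\mathcal T_t(W))-\mathrm{CLE}_3(\mathcal T_t(W))\big]\ge1-\frac C{\log t}-t^{-2}.$$
Letting $t\to\infty$ shows that $d_{\mathrm{TV}}(\nu,\mathrm{CLE}_3)=1$ almost surely, which is the asserted singularity. ∎

## Appendix: Lemma 6 without the carpet dimension

This optional second proof uses neither [SSW] nor [NW]. It makes quantitative a sign obstruction noted in [CGS, §1.3]: the magnetisation is positive on average but negative inside the loops, so the carpet must compensate.

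Let $H$ be the event that the integral in Lemma 6 is finite. Write $\Phi_\delta(A)=\int_A\Phi_\delta$. Fix a small $r>0$ and let
$$L=\{z\in D:\ r\le\operatorname{dist}(z,\partial D)\le2r\},$$
so that $|L|\asymp r$.

For $s<r/10$, consider the closed squares $B$ of the grid $s\mathbb Z^2$ that meet $L$. Let $n_s$ be the number of them not contained in $U$, and let $A$ be the part of $L$ covered by the others. Since $|D\setminus U|=0$, on $H$ we have
$$n_ss^2(2s)^{-1/4}\le\int_{U\cap\{\operatorname{dist}(\cdot,\partial U)\le2s\}}\operatorname{dist}(z,\partial U)^{-1/4}dz\xrightarrow[s\to0]{}0.\tag{16}$$

By (I1), $\mathbf E\Phi_\delta(L)\ge3cr^{7/8}$ for small $\delta$. By Lemma 5, almost surely $\mathbf E[\Phi_\delta(A)\mid\mathcal G]\le0$ for small $\delta$. By (I2), both $\operatorname{Var}\Phi_\delta(L)$ and $\operatorname{Var}(\Phi_\delta(A)\mid\mathcal G)$ are at most
$$C\iint_{L^2}|z-z'|^{-1/4}\,dz\,dz'\le C|L|^{15/8}\le Cr^{15/8}.$$
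Two applications of Chebyshev's inequality give
$$\limsup_{\delta\to0}\mathbf P\big(\Phi_\delta(L\setminus A)\le cr^{7/8}\big)\le Cr^{1/8}.\tag{17}$$

On the other hand, Cauchy–Schwarz gives
$$\Phi_\delta(L\setminus A)^2\le n_s\sum_B\Phi_\delta(B\cap L)^2,$$
where the sum runs over all the squares that meet $L$. By Lemma 3(a) with $k=2$, for small $\delta$ this sum has mean at most $Cs^{-2}s^{15/4}=Cs^{7/4}$. Markov's inequality and (17) yield
$$\mathbf P(s^{7/4}n_s\le r^2)\le Cr^{1/8}+Cr^{1/4}.$$
Letting $s\to0$ and using (16), we get $\mathbf P(H)\le Cr^{1/8}$. Since $r$ is arbitrary, $\mathbf P(H)=0$. ∎
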